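\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TC}{{\sf TC}}
\newcommand{\secat}{{\sf secat}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\hdim}{{\sf hdim}}
\newcommand{\cd}{{\sf cd}}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F_2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\vv}{\mathfrak v}

\begin{document}
\title[Sequential parametrized motion planning on surfaces]
{Sequential parametrized motion planning\\ on surfaces and its complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the sequential parametrized topological complexity of the
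Fadell--Neuwirth bundle of every connected surface $\Sigma$, open or closed,
orientable or not. For $n$ robots visiting $r$ configurations among $m\ge2$
obstacles it equals $rn+m+\epsilon(\Sigma)$, with an explicit constant
$\epsilon(\Sigma)$ between $-3$ and $1$. On aspherical surfaces the answer does
not change when the robots or the obstacles are unlabelled. For an arbitrary
manifold of higher dimension we show that the complexity is $m+O(1)$ as the
number of obstacles grows.
\end{abstract}
\maketitle

\section{Introduction}

A motion planning algorithm tells an autonomous system how to pass from its
present state to a required one. Farber \cite{Far} measured the unavoidable
discontinuities of such algorithms by topological complexity, and Rudyak
\cite{Rud} extended this to motions through $r$ prescribed states. In the
parametrized theory of Cohen, Farber and Weinberger \cite{CFW1}, the external
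conditions also belong to the input. Farber and Paul \cite{FP1} combined the two
ideas in the invariant $\TC_r[p:E\to B]$.

The central example describes $n$ robots moving in a manifold $M$ among $m$
obstacles whose positions are not known beforehand. It is the Fadell--Neuwirth
bundle \cite{FN}
\begin{equation}\label{FN}
p:E=F(M,m+n)\to B=F(M,m).
\end{equation}
For $M=\rr^d$ and $m\ge2$, the main result of \cite{FP1} is that $\TC_r[p]$
equals $rn+m-1$ for odd $d\geq3$ and $rn+m-2$ for $d=2$. The latter value was
extended to all even $d$ in \cite{FP2}. The case $r=2$ is due to
\cite{CFW1,CFW2}, and Grant \cite{Gra} gave a group-theoretic proof of it in the
plane. The later variants in \cite{DJ,DPS} also concern Euclidean space. For
other surfaces the non-parametrized problem has been studied: see
\cite{CF,GoGu} for labelled robots on orientable surfaces and \cite{BR} for
unlabelled robots.

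In this paper we settle the parametrized problem for all surfaces. Manifolds are
smooth, connected and without boundary, and always $n\ge1$, $m\ge2$, $r\ge2$.

\begin{theorem}\label{main}
For every surface $\Sigma$ one has
$$\TC_r[p:F(\Sigma,m+n)\to F(\Sigma,m)]=rn+m+\epsilon(\Sigma),$$
where
$$\epsilon(\Sigma)=\begin{cases}
-3&\text{for the sphere,}\\
-2&\text{for the plane,}\\
-1&\text{for the annulus and the torus,}\\
\phantom{-}0&\text{for the projective plane and all other open surfaces,}\\
\phantom{-}1&\text{for all other closed surfaces.}
\end{cases}$$
\end{theorem}

The plane is the case treated in \cite{FP1}, and the sphere reduces quickly to
known results. The remaining cases appear to be new even for $r=2$. The next
theorem strengthens the result of \cite{FP1} in the plane itself.

\begin{theorem}\label{unl}
Let $\Sigma\ne S^2,\RP$. Let $W_o$ be trivial or the symmetric group of the
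obstacles, and let $W_z$ be trivial or the symmetric group of the robots. Then
$$\TC_r[F(\Sigma,m+n)/(W_o\times W_z)\to F(\Sigma,m)/W_o]=rn+m+\epsilon(\Sigma).$$
\end{theorem}

In higher dimensions we do not obtain exact values, but we determine the growth
in $m$ for every manifold.

\begin{theorem}\label{high}
If $\dim M=d\ge3$ and $m\ge3$, then the bundle \eqref{FN} satisfies
$$rn+m-3\le\TC_r[p]\le m+\TC_r(F(M,n))+\frac{rnd}{d-2}.$$
\end{theorem}

The Euclidean lower bounds of \cite{FP1} use linking classes, which a general
surface does not carry. We work instead with the action of a fundamental group on
homotopy classes of motions, over a family of configurations built like planetary
systems. Such families are a classical tool for configuration spaces. The use of
freely acting subgroups comes from \cite{GLO,Gra}, and the argument for closed
hyperbolic surfaces adapts an idea of Dranishnikov \cite{Dra}, see also \cite{FM}.
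The M\"obius band, the Klein bottle and the projective plane need separate
arguments, based on a reflection which fixes no class of motions. The Klein
bottle case is a relative of the theorem of Cohen and Vandembroucq \cite{CV},
although that theorem is not used.

Sections \ref{s:pre}--\ref{s:plan} contain the tools. Theorem \ref{main} is proved
in \S\S\ref{s:open}--\ref{s:rp}, Theorem \ref{unl} in \S\ref{s:unl} and Theorem
\ref{high} in \S\ref{s:high}. The last section discusses the $\TC$-generating
function and what remains open.

\section{Preliminaries}\label{s:pre}

\subsection*{Sequential parametrized topological complexity}
The sectional category $\secat$ of a fibration is the least $q$ such that the base
is covered by $q+1$ open sets admitting sections. It does not increase under
pull-back. It is at most the category of the base, and hence at most its
homotopical dimension $\hdim$.

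For a fibration $p:E\to B$ let $E^r_B$ be the space of $r$-tuples in a common
fibre, and let $E^I_B$ be the space of paths lying in one fibre. Evaluation at
fixed times $t_1<\dots<t_r$ is a fibration $\Pi_r:E^I_B\to E^r_B$, and
$\TC_r[p]=\secat(\Pi_r)$. For the bundle \eqref{FN} a point of $E^r_B$ is written
$$C=(o_1,\dots,o_m;z^1,\dots,z^r),\qquad
z^l=(z^l_1,\dots,z^l_n)\in F(M-\mathcal O,n),$$
where $\mathcal O=\{o_1,\dots,o_m\}$. Throughout the paper we put
$$k=rn+m-2.$$

\subsection*{The covering of motions}
A \emph{motion} over $C$ is a path $\mu$ in $F(M-\mathcal O,n)$ such that
$\mu(t_1)=z^1$ and each $\mu(t_l)$ is a permutation of $z^l$. Motions form a
fibration over $E^r_B$, namely a disjoint union of relabelled copies of $\Pi_r$.
The path components of its fibres form a covering $\cS\to E^r_B$. A local section
of $\Pi_r$ gives one of $\cS$, so
\begin{equation}\label{cov}
\TC_r[p]\ge\secat(\cS).
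\end{equation}
The permutations are allowed for the sake of Theorem \ref{unl}.

\subsection*{The canonical class}
Consider a covering of a connected complex $T$, with nonempty fibre $S$. Let
$\Bbbk$ be $\zz$ or $\ff$. The exact sequence of $\pi_1(T)$-modules
$$0\to\cI\to\Bbbk[S]\to\Bbbk\to0$$
defines a class $\vv\in H^1(T;\cI)$, the coboundary of $1$. Given $N$, write $J$
for the join of $N$ copies of $S$, and $\cM=\cI^{\otimes N}$. The complex $J$ has
dimension $N-1$, and its only nonzero reduced homology is $\cM$, in degree $N-1$.
The stabilizer of a simplex of $J$ fixes its vertices.

The following is Schwarz's obstruction theory \cite{Sch}; compare \cite{CoF}.

\begin{lemma}\label{schwarz}
{\rm(a)} If the covering has sectional category less than $N$, then the universal
cover of $T$ maps equivariantly to $J$, and $\vv^N=0$ in $H^N(T;\cM)$.

{\rm(b)} Let $S$ be the set of path components of the fibre of a fibration $\Pi$
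over $T$. Suppose that $N\ge3$, $\hdim\,T\le N$ and $\Bbbk=\zz$. If $\vv^N=0$,
then $\secat(\Pi)<N$.
\end{lemma}

We also use duality groups \cite{BE}. A nontrivial finitely generated free group
is a duality group of dimension $1$, and an extension of duality groups is a
duality group whose dimension is the sum of the dimensions. A duality group of
dimension $c$ has $\cd=c$, and its cohomology with projective coefficients
vanishes outside degree $c$.

\begin{lemma}\label{syz}
Let a group $\Lambda$ act freely on $S$.

{\rm(a)} If $\cd\,\Lambda\le N$, then $\cM$ is a projective $\Bbbk\Lambda$-module.

{\rm(b)} If $\Lambda$ has order two, then
$H^j(\Lambda;\cM)\cong\widehat H^{j-N}(\Lambda;\Bbbk)$ for $j>0$, naturally with
respect to inclusions of free $\Lambda$-sets. Moreover $\vv^N\neq0$ in
$H^N(\Lambda;\cM)$.
\end{lemma}

\begin{proof}
The sequences
$0\to\cI^{\otimes(i+1)}\to\Bbbk[S]\otimes\cI^{\otimes i}\to\cI^{\otimes i}\to0$
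have free middle terms. Thus $\cM$ is an $N$-th syzygy of $\Bbbk$, which gives (a).
In (b) the connecting maps in Tate cohomology are isomorphisms. Their composite
takes $1\in\widehat H^0(\Lambda;\Bbbk)=\zz/2$ to $\pm\vv^N$.
\end{proof}

\section{Upper bounds}\label{s:up}

From here to the end of \S\ref{s:unl}, the manifold is a surface $\Sigma$, and
$\pi=\pi_1(\Sigma)$.

\begin{prop}\label{dim}
One has $\hdim\,E^r_B\le k+2$ if $\Sigma$ is open, and $\hdim\,E^r_B\le k+3$ if
$\Sigma$ is closed. The same bounds hold for $\TC_r[p]$.
\end{prop}

\begin{proof}
Add the points $o_2,\dots,o_m,z^1_1,\dots,z^r_n$ one at a time. Each has to avoid
a nonempty set of pairwise distinct earlier points. Hence $E^r_B$ is a tower of
$k+1$ bundles over $\Sigma$ whose fibres are open surfaces. An open surface is
homotopy equivalent to a graph.
\end{proof}

\begin{prop}\label{sym}
If $\Sigma$ is the sphere, the plane, the annulus or the torus, then
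$\TC_r[p]\le rn+m+\epsilon(\Sigma)$.
\end{prop}

\begin{proof}
We use the symmetry of the surface, as in \cite{CFW2}. Put $c=-\epsilon(\Sigma)$.
Let $L$ be $PGL_2(\cc)$, the affine group of $\cc$, the group $\cc^*$ or an
elliptic curve, respectively. Then $L$ acts simply transitively on $F(\Sigma,c)$.
If $m\ge c$, this gives $E^r_B\cong L\times X_0$, where $X_0$ is obtained by fixing
$o_1,\dots,o_c$, and $\Pi_r$ is pulled back from $X_0$. As above,
$\hdim\,X_0\le rn+m-c$.

It remains to treat the sphere with $m=2$. Normalising $(o_1,o_2,z_1)$ identifies
$p$ with the product of the principal $\cc^*$-bundle $F(S^2,3)\to F(S^2,2)$ and the
map from $F(\cc-\{0,1\},n-1)$ to a point. A principal bundle with connected group
$G$ has $\TC_r=\cat(G^{r-1})$, and $\TC_r$ is subadditive on products
\cite[Propositions 3.3 and 5.1]{FP1}. Hence $\TC_r[p]\le(r-1)+r(n-1)=rn-1$.
\end{proof}

\section{Planetary configurations}\label{s:plan}

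Fix a complete Riemannian metric on $\Sigma$. Let $Y\to F(\Sigma,2)$ be the bundle
whose fibre over $(x,y)$ consists of all choices of unit tangent vectors
$$u^1_j,\ v_i\in T_x\Sigma,\qquad u^l_j\in T_y\Sigma
\qquad(1\le j\le n,\ \ 3\le i\le m,\ \ 2\le l\le r).$$
The fibre is a $k$-dimensional torus. Put
$$\rho=\min\{1,\operatorname{dist}(x,y),\operatorname{inj}(x),
\operatorname{inj}(y)\}/(3n+3).$$
The discs $D_x$, $D_y$ of radius $(n+1)\rho$ are embedded and disjoint. Define
$f:Y\to E^r_B$ by
\begin{equation}\label{planet}
\begin{gathered}
o_1=x,\qquad o_2=y,\qquad o_i=\exp_x\big(\rho(u^1_1+v_i/i)\big)\quad(i\ge3),\\
z^1_j=\exp_x(j\rho u^1_j),\qquad z^l_j=\exp_y(j\rho u^l_j)\quad(l\ge2).
\end{gathered}
\end{equation}
Thus the initial positions of the robots orbit $x$, the later positions orbit
$y$, and the remaining obstacles are moons of $z^1_1$. Isometries of $\Sigma$ act
compatibly on $Y$, $E^r_B$ and $\cS$.

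Choose a base point $*\in Y$, over $(x,y)$. The group $K=\pi_1(Y,*)$ acts on the
fibre $S$ of $f^*\cS$. Let $A\cong\zz^k$ be the fundamental group of the torus
fibre.

We shall use the following observation. If a loop in $Y$ fixes $s\in S$, then it
lifts, after reparametrisation, to a loop of motions based at a representative of
$s$. The trajectory of any one robot then sweeps out a free homotopy between the
loops traced by its positions at times $t_1$ and $t_l$. At each value of the loop
parameter, this trajectory avoids the obstacles.

\begin{lemma}\label{free}
If $\Sigma\ne S^2$, then $A$ acts freely on $S$.
\end{lemma}

\begin{proof}
A small loop $\delta$ around a point of $\Sigma$ has infinite order in the
fundamental group of the complement of that point. Suppose that a loop in the
torus fibre fixes an element of $S$. Let $a^l_j$ and $b_i$ be the winding numbers
of $u^l_j$ and $v_i$.

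In $\Sigma-x$, the loop of $z^1_j$ is $\delta^{a^1_j}$, and it is freely homotopic
to a loop in $D_y$. Hence $a^1_j=0$. Working in $\Sigma-y$ we get $a^l_j=0$ for
$l\ge2$ in the same way.

We may now keep all the $u^l_j$ constant. Trivialise the bundle
$F(\Sigma,2)\to\Sigma$ over the interior of $D_x$ by isotopies supported in $D_x$.
The loop $(o_i,z^1_1)$ becomes $\delta^{b_i}$ in the fibre, while every loop
$(o_i,z^2_j)$ becomes constant. The first is freely homotopic in the fibre to one
of the latter, so $b_i=0$.
\end{proof}

In particular, $A$ is a normal subgroup of $K$ when $\Sigma\neq S^2$. Let $\cP$ be
the set of homotopy classes of paths from $x$ to $y$ in $\Sigma$. The group
$Q=\pi_1(\Sigma\times\Sigma,(x,y))\cong\pi\times\pi$ acts on it by
$(\alpha,\beta)g=\alpha g\beta^{-1}$. Let $\varphi:K\to Q$ be the projection. Given a
motion, follow the robot starting at $z^1_1$ from time $t_1$ to time $t_2$, and
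extend its trajectory radially to $x$ and $y$. This defines a $K$-equivariant map
$$g:S\to\cP.$$

\begin{lemma}\label{pair}
Let $\Sigma$ be aspherical. If $\gamma\in\ker\varphi$ fixes $s,s'\in S$ and
$g(s)\ne g(s')$, then $\gamma=1$.
\end{lemma}

\begin{proof}
Represent $\gamma$ by a loop along which $x$ is constant. In the free group
$\pi_1(\Sigma-x)$, the point $z^1_1$ traces a power $\delta^a$, and $y$ traces some
element $\eta$. Let $h,h'$ be the trajectories of the first robot in $s,s'$,
extended radially to $y$. By the observation above,
$$h^{-1}\delta^ah=\eta=h'^{-1}\delta^ah'.$$
Suppose $a\ne0$. Then $h'h^{-1}$ commutes with $\delta^a\ne1$, so a nonzero power
of $h'h^{-1}$ is a power of $\delta$. Since $\pi$ is torsion-free, $h'h^{-1}$ is
trivial in $\pi$, contrary to $g(s)\neq g(s')$. Hence $a=0$ and $\eta=1$. It follows
that $\gamma\in A$, and Lemma \ref{free} gives $\gamma=1$.
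\end{proof}

\begin{lemma}\label{refl}
Let $\Sigma\ne S^2$, and let $\iota$ be an isometric involution of $\Sigma$ fixing
$*\in Y$. Suppose that the component of $\Sigma^\iota-\{x,y\}$ containing $z^1_1$
contains none of the points $z^2_j$. Then $\iota$ has no fixed point in $S$.
\end{lemma}

\begin{proof}
Otherwise some path $h$ from $z^1_1$ to a point $z^2_j$ is homotopic to $\iota h$ in
$\Sigma-\{x,y\}$, with fixed ends. The universal cover of this surface is a plane.
The lift of $\iota$ fixing the initial point of a lift of $h$ is an involution, and
it also fixes the terminal point. The fixed set of an involution of the plane is
connected. This contradicts the hypothesis.
\end{proof}

\section{The Fadell--Neuwirth bundle; open surfaces, the sphere and the torus}
\label{s:open}

The following lower bounds prove Theorem \ref{main} in all cases where tori
suffice.

\begin{prop}\label{tori}
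{\rm(a)} If $\Sigma\ne S^2$, then $\secat(\cS)\ge k$.

{\rm(b)} If $\Sigma$ is aspherical and not the plane, then $\secat(\cS)\ge k+1$.
Moreover, $A$ lies in a subgroup $\Lambda\cong\zz^{k+1}$ of $K$ acting freely on $S$.

{\rm(c)} If $\Sigma$ is open and $\pi$ is not cyclic, then $\secat(\cS)\ge k+2$.
\end{prop}

\begin{proof}
Suppose that a torus $T^q$ maps to $Y$ and $\pi_1(T^q)$ acts freely on $S$. If an
open subset of $T^q$ admits a section of the induced covering, then all its loops
are contractible in $T^q$, so $H^1(T^q;\zz)$ restricts to zero on it. Taking cup
products gives $\secat(\cS)\ge q$. Now (a) follows from Lemma \ref{free}.

For (b), choose an essential two-sided simple closed curve $\beta$ through $y$
which misses $x$. The part of $Y$ over $\{x\}\times\beta$ is a torus $T^{k+1}$. If an
element of its fundamental group fixes $s$, then its image $(1,\beta^b)$ fixes
$g(s)$, so $b=0$. The element therefore lies in $A$ and is trivial.

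For (c), we need disjoint two-sided simple closed curves $\alpha,\beta$ such that
$\alpha^a$ is conjugate to $\beta^b$ only when $a=b=0$. Given them, the same argument
applies to the torus $T^{k+2}$ over $\alpha\times\beta$.

To find the curves, take a compact connected subsurface carrying two non-commuting
elements of $\pi$, and add its compact complementary components. The result
$\Sigma_0$ is a retract of $\Sigma$ and has negative Euler characteristic. Give it a
hyperbolic metric with geodesic boundary. Let $\alpha$ be a boundary component.
Let $\beta$ be another boundary component or, if there is none, a two-sided
non-separating simple closed geodesic. Distinct simple closed geodesics have no
conjugate nonzero powers, as required.
\end{proof}

An open surface with cyclic fundamental group is the plane, the annulus or the
M\"obius band. So \eqref{cov} and Propositions \ref{dim}, \ref{sym} and \ref{tori}
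prove Theorem \ref{main} for the torus and for every open surface except the
M\"obius band.

For the sphere with $m\ge3$, restrict the base by fixing $o_m=\infty$. This gives
the planar bundle with $m-1$ obstacles, so $\TC_r[p]\ge rn+m-3$. For $m=2$ the fibre
is $F(\cc^*,n)$, and $\TC_r(F(\cc^*,n))=rn-1$ by \cite{GoGr}. Both bounds match
Proposition \ref{sym}.

\section{The Fadell--Neuwirth bundle; closed hyperbolic surfaces}\label{s:hyp}

In view of Proposition \ref{dim}, it suffices to prove the following.

\begin{prop}\label{hyp}
If $\Sigma$ is closed and $\chi(\Sigma)<0$, then $\secat(\cS)\ge k+3$.
\end{prop}

\begin{proof}
Put $N=k+3$ and use coefficients in $\ff$. Equivariant cohomology means Borel
cohomology. The space $Y$ is aspherical, and $K/A=P:=\pi_1(F(\Sigma,2))$. The kernel
of $P\to Q$ is free, being a subgroup of $\pi_1(\Sigma-x)$. Recall that in $\pi$ the
centralizer of a nontrivial element and the commensurator of an infinite cyclic
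subgroup are infinite cyclic.

\emph{Step 1: a graph.} Define a bipartite $Q$-graph $\cG$ as follows. Its vertices
are the elements of $\cP$, together with the commensurability classes of those
infinite cyclic subgroups of $Q$ which fix an element of $\cP$. An element is
joined to a class if some member of the class fixes it.

The stabilizer of a vertex of the first kind is isomorphic to $\pi$. The stabilizer
of a vertex of the second kind is contained in a product of two cyclic groups.
Edge stabilizers are cyclic. The Mayer--Vietoris sequence of $\cG$ therefore gives
$H^3_Q(\cG)=0$. The stabilizers in $P$ are extensions of these groups by a free
group, so $H^j_P(\cG;-)=0$ for $j>3$, with any coefficients.

\emph{Step 2: a nonzero class $u\in H^N(K)$ vanishing in $H^N_K(\cG)$.} Let
$b=\dim H^1(\Sigma)>0$. Then $H^3(\Sigma\times\Sigma)$ has dimension $2b$. By the Thom
isomorphism, $H^3(\Sigma\times\Sigma,F(\Sigma,2))$ has dimension $b$. Hence some class
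in $H^3(Q)$ has nonzero image $u_0\in H^3(P)$. By Step 1, $u_0$ vanishes in
$H^3_P(\cG)$.

Consider the spectral sequences of the extension $A\to K\to P$ for a point and for
$\cG$. Both are concentrated in columns at most $3$ and rows at most $k$, and
$H^k(A)=\ff$. Their corner terms give compatible isomorphisms
$$H^N(K)\cong H^3(P),\qquad H^N_K(\cG)\cong H^3_P(\cG).$$
Let $u$ correspond to $u_0$.

\emph{Step 3: the class $u$ vanishes in $H^N_K(J)$.} Let $J^s\subset J$ consist of
the simplices $\tau$ with nontrivial stabilizer $K_\tau$. We map the barycentre of
such a simplex to a vertex of $\cG$. If $g$ is constant on the vertices of $\tau$, we
take its value. Otherwise $\varphi$ is injective on $K_\tau$ by Lemma \ref{pair}.
The group $\varphi(K_\tau)$ fixes two distinct elements of $\cP$, so it embeds in
the centralizer of a nontrivial element of $\pi$ and is infinite cyclic. In this
case we take its commensurability class.

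In a chain of simplices $\tau_0\subset\tau_1\subset\cdots$, those of the first type
come first and have a common image. Those of the second type have nested
stabilizers, so they also have a common image, which is adjacent to the former. We
obtain a $K$-map from the barycentric subdivision of $J^s$ to $\cG$. Consequently
$u$ vanishes in $H^N_K(J^s)$.

The action on the simplices outside $J^s$ is free and $\dim J=N-1$. Thus
$$H^N_K(J,J^s)=H^N(J/K,J^s/K)=0,$$
and $u$ vanishes in $H^N_K(J)$.

Suppose that $\secat(\cS)<N$. Lemma \ref{schwarz}(a) gives a $K$-map
$\widetilde Y\to J$. Then $u$ vanishes in $H^N_K(\widetilde Y)=H^N(K)$, a
contradiction.
\end{proof}

\section{The Fadell--Neuwirth bundle; the M\"obius band and the Klein bottle}
\label{s:flat}

Again only the lower bounds are missing.

\begin{prop}\label{flat}
One has $\secat(\cS)\ge k+2$ for the M\"obius band and $\secat(\cS)\ge k+3$ for the
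Klein bottle.
\end{prop}

\begin{proof}
Let $N$ be the asserted bound and let $\Bbbk=\ff$. Put $a(\xi,\eta)=(\xi,\eta+1)$ and
$b(\xi,\eta)=(\xi+1,-\eta)$. The M\"obius band is $\rr^2/\langle b\rangle$ and the
Klein bottle is $\rr^2/\langle a,b\rangle$. The circle $\rr/2\zz$ acts by horizontal
translations, and its element of order two acts as the reflection
$\iota(\xi,\eta)=(\xi,-\eta)$. The fixed set of $\iota$ consists of the one-sided
circle $c_0=\{\eta=0\}$ and, on the Klein bottle, the one-sided circle
$c_1=\{\eta=1/2\}$.

Choose $*$ with $x\in c_0$, with $y\in c_0$ on the M\"obius band and $y\in c_1$ on the
Klein bottle, and with all unit vectors pointing in the positive $\xi$-direction.
By Lemma \ref{refl}, $\iota$ acts freely on $S$.

The orbit of $*$ under the circle defines a central element $\zeta\in K$. It acts
trivially on $S$, since the circle acts on $\cS$. It has infinite order, since its
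$x$-coordinate is $b^2$. Half of the orbit is already a loop. It defines an element
$\sigma$ of order two in $\bar K=K/\langle\zeta\rangle$, which acts on $S$ as $\iota$
does. The class $\vv$ comes from $H^1(\bar K;\cI)$.

The central extension has a Gysin sequence
$$H^{N-2}(\bar K;\cM)\xrightarrow{\ e\,\cup\ }H^N(\bar K;\cM)\to
H^N(K;\cM)=H^N(Y;\cM).$$
If $\vv^N$ vanished on $Y$, we would have $\vv^N=e\cup w$ in the cohomology of
$\bar K$. By Lemma \ref{syz}(b), $w$ would restrict nontrivially to
$\langle\sigma\rangle$. By Lemma \ref{schwarz}(a) it therefore suffices to show that
\begin{equation}\label{res}
H^{N-2}(\bar K;\cM)\to H^{N-2}(\langle\sigma\rangle;\cM)\quad\text{is zero.}
\end{equation}

\emph{The M\"obius band.} Here $N-2=k$. The groups $A\subset\Lambda$ of Proposition
\ref{tori}(b) act freely on $S$, so they embed in $\bar K$, and $\cM$ is projective
over both. Hence $H^j(A;\cM)=0$ for $j<k$. Since $A$ is normal, the restriction
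$H^k(\bar K;\cM)\to H^k(A;\cM)$ is injective. But it factors through
$H^k(\Lambda;\cM)=0$. So $H^k(\bar K;\cM)=0$, which proves \eqref{res}.

\emph{The Klein bottle.} Here $N-2=k+1$. Fix local orientations at $x$ and $y$. Write
$S=S_+\sqcup S_-$, according to whether $g(s)$ carries the first to the second or
not. Every element of $\bar K$ preserves or interchanges the two parts, and $\sigma$
preserves them.

Let $\theta\in\bar K$ be the class of the loop in which $y$ travels once around
$c_1$, all vectors keeping their direction. It interchanges $S_+$ and $S_-$. This
loop consists of $\iota$-fixed points, so sweeping it along half of the circle
action gives a map of a torus. Hence $\theta$ commutes with $\sigma$.

Let $\Lambda'\subset\bar K$ be the subgroup of index two on which the loop of $x$
preserves orientation. It is an iterated extension of
$A$, $\pi_1(\Sigma-x)$ and $\langle a,b^2\rangle/\langle b^2\rangle\cong\zz$. Thus it is
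a duality group of dimension $k+2=N-1$.

We claim that $\Lambda'$ acts freely on $S_+\times S_-$. Suppose that $\gamma\in K$
represents an element of $\Lambda'$ fixing $(s,s')$, and put
$\varphi(\gamma)=(\alpha,\beta)$. The translation $\alpha$ commutes with the glide
reflection $g(s')g(s)^{-1}$, so it is a power of $b^2$. After multiplying $\gamma$ by
a power of $\zeta$ we have $\alpha=1$, and hence $\beta=1$. Lemma \ref{pair} gives
$\gamma=1$, proving the claim.

Let $J_\pm\subset J$ and $\cM_\pm\subset\cM$ be the joins and modules built from
$S_\pm$. Put $\cM'=\cM/(\cM_+\oplus\cM_-)$. The pair $(J,J_+\sqcup J_-)$ has no
$0$-chains. Its homology is $\ff$ in degree $1$, is $\cM'$ in degree $N-1$, and is
zero otherwise. Its chain complex therefore gives an exact sequence
$$0\to\cM'\to C_{N-1}\to\dots\to C_1\to\ff\to0.$$
The modules $C_j$ are free over $\Lambda'$ by the claim. As $\cd\,\Lambda'=N-1$, the
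module $\cM'$ is projective over $\Lambda'$. So $H^j(\Lambda';\cM')=0$ for $j\le k+1$,
and it follows that $H^{k+1}(\bar K;\cM')=0$.

Every $w\in H^{k+1}(\bar K;\cM)$ thus lifts to a class
$w'\in H^{k+1}(\bar K;\cM_+\oplus\cM_-)$. By Lemma \ref{syz}(b), the two groups
$H^{k+1}(\langle\sigma\rangle;\cM_\pm)$ have order two, and each maps isomorphically to
$H^{k+1}(\langle\sigma\rangle;\cM)$. The restriction of $w'$ to $\langle\sigma\rangle$ is
invariant under $\theta$, which interchanges these two groups. Its two components
are therefore equal, and their sum is zero. This proves \eqref{res}.
\end{proof}

\section{The Fadell--Neuwirth bundle; the projective plane}\label{s:rp}

Give $\Sigma=\RP$ the round metric, and let $e_1,e_2,e_3\in\RP$ be the coordinate
axes. Let $V=\{1,\iota_1,\iota_2,\iota_3\}\subset SO(3)$, where $\iota_i$ is the
half-turn about $e_i$. Its fixed set in $\RP$ is $\{e_i\}\cup e_i^\perp$. The space
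$F(\RP,2)$ deformation retracts onto the orbit $SO(3)/V$ of $(e_1,e_2)$. In this
section $\Bbbk=\zz$. The next two propositions complete the proof of Theorem
\ref{main}.

\begin{prop}
For the projective plane, $\TC_r[p]\le k+2$.
\end{prop}

\begin{proof}
Put $N=k+3$. In this proof $\vv$ and $\cM$ refer to the covering of path components
of the fibres of $\Pi_r$ itself. By Proposition \ref{dim} and Lemma
\ref{schwarz}(b), it suffices to show that $\vv^N=0$.

Let $X_0\subset E^r_B$ be given by $(o_1,o_2)=(e_1,e_2)$. Then
$E^r_B\simeq SO(3)\times_VX_0$, and $\vv$ is pulled back from a class in
$H^1_V(X_0;\cI)$, which we also call $\vv$. The manifold $X_0$ is aspherical and
$\hdim\,X_0\le k$. So the fundamental group of its Borel construction has virtual
cohomological dimension at most $k$. Write $\widehat H^*_V$ for the corresponding
equivariant Farrell--Tate cohomology. We use the following facts, valid for all
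local coefficients \cite[Chapter X, \S\S3--4]{Bro}:
\begin{enumerate}
\item[(i)] $H^j_V(X_0)\to\widehat H^j_V(X_0)$ is onto for $j=k$ and bijective for $j>k$;
\item[(ii)] Tate cohomology vanishes for a free action on a finite-dimensional
complex, and $\widehat H^*_V(X_0)\cong\widehat H^*_V(D)$, where $D$ is the set of points
with nontrivial stabilizer.
\end{enumerate}

For $i=1,2$ let $a_i\in H^1(V;\zz_{(i)})$ be the class of the extension
$$0\to\zz_{(i)}\to\zz[V/\langle\iota_i\rangle]\to\zz\to0,$$
where $\zz_{(i)}$ is the sign module with kernel $\langle\iota_i\rangle$. On
$SO(3)\times_VX_0$, the associated double cover is induced from $S^2\to\RP$ by the
map $o_i$. Hence $a_i^3$ pulls back to zero there. On the other hand, multiplication
by $a_i$ is bijective on the Tate cohomology of any $V$-complex of finite dimension
on which $\iota_i$ acts freely. This follows from (ii) and the long exact sequence
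of the extension.

We split $D$ into two invariant closed and open parts $D_1,D_2$. Let $X^i$ be the
fixed set of $\iota_i$ in $X_0$. If $m+n>3$, then $V$ has no fixed point in $X_0$, so
the three sets $X^i$ are disjoint. Put $D_1=X^2\cup X^3$ and $D_2=X^1$. Then
$\iota_i$ acts freely on $D_i$ for $i=1,2$.

If $(m,n)=(2,1)$, then $V$ has exactly one fixed point $C_0=(e_3,\dots,e_3)$, and it
is isolated in $X^3$. Put $D_1=X^3-\{C_0\}$ and $D_2=X^1\cup X^2$. Again $\iota_1$ acts
freely on $D_1$. The set $D_2$ is a union of two open cubes meeting at $C_0$, and it
contracts equivariantly to $C_0$. The constant motion over $C_0$ is fixed by $V$, so
$\vv$ vanishes on $D_2$.

In both cases $\vv^N$ is divisible by $a_i^3$ in the Tate cohomology of $D_i$. By
(ii) we can write
$$\vv^N=a_1^3w_1+a_2^3w_2,\qquad
w_i\in\widehat H^k_V(X_0;\cM\otimes\zz_{(i)}),$$
with $w_i$ supported on $D_i$. By (i), the classes $w_i$ lift to ordinary equivariant
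cohomology, and the equality holds there as well. Pulling it back to
$SO(3)\times_VX_0$ gives $\vv^N=0$.
\end{proof}

\begin{prop}
For the projective plane, $\secat(\cS)\ge k+2$.
\end{prop}

\begin{proof}
Put $N=k+2$. Let $T$ be the torus fibre of $Y$ over $(x,y)=(e_1,e_2)$. The covering
$\cS$ on $Y'=SO(3)\times_VT\subset Y$ is pulled back from the Borel construction
$T_{hV}$.

Choose $*\in T$ with all vectors tangent to the line $e_3^\perp$ and pointing the
same way along it. Then $\iota_3$ fixes $*$ and acts freely on $S$, by Lemma
\ref{refl}. Lemma \ref{syz}(b) shows that $\vv^N\ne0$ in $H^N(T_{hV};\cM)$.

By Lemmas \ref{free} and \ref{syz}(a), $\cM$ is projective over $A$. Thus
$H^j(T;\cM)=0$ for $j\ne k$, and $U=H^k(T;\cM)\cong H_0(A;\cM)$ is torsion-free. The
spectral sequences of the two torus bundles identify
$H^N(T_{hV};\cM)\to H^N(Y';\cM)$ with
$$H^2(BV;U)\to H^2(SO(3)/V;U).$$
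This map is injective, because the homotopy fibre of $SO(3)/V\to BV$ is $SO(3)$ and
$H^1(SO(3);U)=\operatorname{Hom}(\zz/2,U)=0$. Hence $\vv^N\ne0$ on $Y'$, and Lemma
\ref{schwarz}(a) applies.
\end{proof}

\section{Unlabelled robots and obstacles}\label{s:unl}

\begin{proof}[Proof of Theorem \ref{unl}]
The space of inputs is now $X'=E^r_B/W$, where $W=W_o\times W_z^r$ acts freely. Pull
a local motion planner on $X'$ back to $E^r_B$, and lift its paths so that they pass
through $z^1$ at time $t_1$. The result is a local section of $\cS$. So Propositions
\ref{tori}, \ref{hyp} and \ref{flat} give the lower bound.

Suppose that $\epsilon(\Sigma)\ge0$. The manifold $X'$ is aspherical, so its
fundamental group is torsion-free. By Serre's theorem
\cite[Chapter VIII, \S3]{Bro}, this group has the same cohomological dimension as
its finite index subgroup $\pi_1(E^r_B)$. Proposition \ref{dim} and the
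Eilenberg--Ganea theorem give $\hdim\,X'\le rn+m+\epsilon(\Sigma)$, as required.

It remains to prove the upper bound for the plane, the annulus and the torus. We use
equivariant Morse theory; compare \cite{Bia}. Let $L$ and $X_0=E^r_B/L$ be as in
Proposition \ref{sym}, and put $\kappa=rn+m+\epsilon(\Sigma)$. The space $X_0$ is the
complement of a divisor in a product of $\kappa$ smooth affine curves. It is thus a
Stein manifold of complex dimension $\kappa$, and $W$ acts on it holomorphically.

Average a strictly plurisubharmonic exhaustion function over $W$, and perturb it to
an invariant Morse function \cite{Was}. All its indices are at most $\kappa$, so
$X_0$ is equivariantly homotopy equivalent to a $W$-complex of dimension at most
$\kappa$. Hence $X_0$ is covered by $\kappa+1$ invariant open sets whose inclusions
are equivariantly homotopic to locally constant maps. Lift these homotopies
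equivariantly to the principal bundle $E^r_B\to X_0$ and divide by $W$. We obtain a
cover of $X'$ by $\kappa+1$ open sets, every component of which deforms into a single
$L$-orbit. So it suffices to find a motion planner over each orbit.

Let $G\subset L$ be the finite stabilizer of a point $C\in X'$. A $G$-fixed path
through the $r$ configurations of $C$ extends by the action of $L$ to a planner over
the orbit. Such a path exists if the $G$-fixed set of $F(\Sigma-\mathcal O,n)/W_z$ is
path-connected. This is clear for $G=1$. Otherwise $G$ acts freely on $\Sigma$, apart
from a single centre of rotation when $\Sigma$ is the plane. For labelled robots the
fixed set then has at most one point. For unlabelled robots, an invariant $n$-element
set contains the centre exactly when $|G|$ does not divide $n$. Its other points form
an unordered configuration in the connected surface obtained by deleting
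$\mathcal O$ and the centre and dividing by $G$. So the fixed set is path-connected in
this case too.
\end{proof}

\section{The Fadell--Neuwirth bundle; manifolds of higher dimension}\label{s:high}

\begin{proof}[Proof of Theorem \ref{high}]
\emph{The upper bound.} Put $R=F(M,n)^r$, $\tau=\TC_r(F(M,n))$ and
$$q=m+\tau+\lfloor rnd/(d-2)\rfloor.$$
We first apply Ostrand's device of multiple covers \cite{Ost}. Take a partition of
unity $\phi_0,\dots,\phi_\tau$ subordinate to a cover of $R$ by domains of motion
planners. Choose distinct numbers $c_0,\dots,c_q\in(0,1/(\tau+1))$, and put
$$R_i=\{z\in R:\ \phi_a(z)\ne c_i\text{ for all }a\}.$$
At each point some $\phi_a$ exceeds all the $c_i$, so each point lies outside at most
$\tau$ of the sets $R_i$. Moreover, $R_i$ splits into disjoint open pieces according
to the nonempty set $\{a:\phi_a(z)>c_i\}$. Hence $R_i$ carries a motion planner in
$F(M,n)$.

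The trajectories of these planners define a map to $M$ from the disjoint union of
the manifolds
$$\Omega_i=R_i\times([0,1]-\{t_1,\dots,t_r\})\times\{1,\dots,n\}.$$
(We may take $t_1=0$ and $t_r=1$.) Every map sufficiently close to it in the Whitney
$C^0$ topology still defines motion planners. Indeed, we may require the displacement
to be less than $\min_l|t-t_l|$ and less than half of the least distance between two
robots. So we may assume that the map is smooth and generic in the sense of the
multijet transversality theorem \cite[Chapter II, Theorem 4.13]{GG}.

Consider $\nu$ distinct indices $i$, divided into $b$ blocks of size at least two, and
put $e=\nu-b\ge\nu/2$. Consider the $\nu$-tuples of points, one from each of these
$\Omega_i$, which lie over a common point of $R$ and have a common image in $M$ within
each block. By transversality they form a manifold of dimension
$$rnd+\nu-de\le rnd-(d-2)e.$$
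Such a tuple can therefore exist only if $e\le rnd/(d-2)$.

Let $U_i\subset E^r_B$ be the open set on which $z=(z^1,\dots,z^r)$ lies in $R_i$ and
the $i$-th planner misses all the obstacles. It admits a section of $\Pi_r$. Fix
$C\in E^r_B$. For each $i$ with $z\in R_i$ and $C\notin U_i$, choose an obstacle hit by
the $i$-th planner. The collision does not occur at any time $t_l$. Grouping these
indices by the chosen obstacle, we see that there are at most
$m+\lfloor rnd/(d-2)\rfloor$ of them. So $C$ lies outside at most $q$ of the $q+1$ sets
$U_i$, and $\TC_r[p]\le q$.

\emph{The lower bound.} Restrict the base to configurations of obstacles in a fixed
chart $\rr^d\subset M$. For $i<m$, the condition that the $j$-th robot lies on the
segment $[o_i,o_m]$ defines a closed submanifold of codimension $d-1$ in the restricted
total space. Let $\lambda_{ij}$ be its dual class modulo $2$, and let $\lambda^l_{ij}$
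be the pull-back of this class by the $l$-th projection of the fibre product. The
differences $\lambda^l_{ij}-\lambda^{l'}_{ij}$ vanish on the diagonal. A nonzero product
of $q'$ classes vanishing on the diagonal gives $\TC_r[p]\ge q'$
\cite[Proposition 6.3]{FP1}.

Fix three non-collinear points $x,y,o_m\in\rr^d$. Apply \eqref{planet}, with the
Euclidean metric and a very small $\rho$, to the robots and the first $m-1$ obstacles.
This maps $(S^{d-1})^{rn+m-3}$ to the fibre product. Consider the classes
$$\lambda^1_{1j}-\lambda^2_{1j},\qquad
\lambda^l_{2j}-\lambda^1_{2j}\quad(l\ge2),\qquad
\lambda^1_{i1}-\lambda^2_{i1}\quad(3\le i<m).$$
In each difference the second term pulls back to zero, because a segment from one
cluster to $o_m$ misses the other cluster. The first terms pull back to the generators
of the spheres of $u^1_j$, $u^l_j$ and $v_i$, respectively. Indeed, the incidence
condition says that $u^1_j$ or $u^l_j$ points towards $o_m$, or that $v_i$ is the
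direction of $z^1_1-o_m$; the last direction is a null-homotopic function of $u^1_1$.
So the product of these $rn+m-3$ differences is nonzero.
\end{proof}

\section{The $\TC$-generating function and open questions}

By Theorem \ref{main}, the $\TC$-generating function introduced in \cite{FP1} is
rational for the Fadell--Neuwirth bundle of every surface:
$$\sum_{r\ge1}\TC_{r+1}[p]\,t^r
=\frac{n}{(1-t)^2}+\frac{m+\epsilon(\Sigma)}{1-t}-n-m-\epsilon(\Sigma).$$
The surface affects only the simple pole and the constant term.

A formula of the shape $rn+m+\epsilon(M)$ cannot hold for all manifolds. If
$M=M_0\times\rr$, then the fibre of $p$ dominates $M_0^n$, as one sees by placing the
robots at distinct heights above the obstacles. Hence $\TC_r[p]\ge\TC_r(M_0^n)$, which
equals $2rn$ for $M_0=\mathbb{CP}^2$. Theorem \ref{high} shows that the dependence on
$m$ does persist up to a bounded error. We leave two questions open.

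\emph{Is $\TC_r[p]-m$ eventually constant in $m$, for every manifold and all fixed $n$
and $r$?}

\emph{What replaces Theorem \ref{unl} on the sphere and on the projective plane?}

\end{document}
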